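\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]

\begin{document}

\title{\bf THE PACKING MEASURE OF L\'EVY TREES:\\ A SHORT PROOF.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne proved that the mass measure of a L\'evy tree is a constant multiple of a packing
measure, as soon as the relevant gauge function is doubling. We give a short proof under the same
hypothesis. It compares balls with subtrees, which are nested or disjoint, and it reduces the
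theorem to elementary estimates on one subordinator. It also identifies the multiplicative
constant: this is the constant in the law of the iterated logarithm for that subordinator, and it
is also the lower density of the mass measure at a typical point.
\end{abstract}

\section{Introduction}

The genealogy of a continuous state branching process is described by a random real tree, the
L\'evy tree of Le Gall and Le Jan \cite{LGLJ}. The general theory is developed by Duquesne and Le
Gall in \cite{DuLG,DuLG2}, and the quadratic case gives the continuum random tree of Aldous
\cite{Al}. A L\'evy tree carries a natural mass measure, and one may ask whether it is one of the
classical fractal measures. It is a Hausdorff measure in the quadratic case \cite{DuLG3}, but the
other stable trees have no exact Hausdorff measure with a regularly varying gauge \cite{Du10}. In
contrast, Duquesne \cite{Du} showed that it is a packing measure in great generality. For related
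work, see Duquesne and Wang \cite{DW} on small balls in stable trees, Duhalde and Duquesne
\cite{DD} on the range of super-Brownian motion, and Atamanchuk, Briend, Donderwinkel and Herrera
\cite{ABDH} on packings by balls of equal radii. The purpose of this paper is to give a simpler
proof of the theorem of \cite{Du}, for which we know of no argument besides the original one.

\medskip

We first introduce the objects that appear in the statements. A \emph{branching mechanism} is a
function
\begin{equation}\label{LK}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)\,\pi(dz),
\qquad \lambda\ge 0,
\end{equation}
with $\alpha,\beta\ge0$ and $\int (z\wedge z^2)\,\pi(dz)<\infty$. When
\begin{equation}\label{Grey}
\int^\infty\frac{du}{\psi(u)}<\infty,
\end{equation}
the $\psi$-L\'evy tree is a compact rooted real tree $(\cT,d,\rho)$ defined under a sigma-finite
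measure $\Theta_\psi$. Its mass measure is denoted by $\bm$. We write $B(\sigma,r)$ and
$\bar B(\sigma,r)$ for the open and closed balls, $\lgeo\sigma,\tau\rgeo$ for the geodesic from
$\sigma$ to $\tau$, and $|\sigma|=d(\rho,\sigma)$. For $0\le r\le|\sigma|$, the point of
$\lgeo\rho,\sigma\rgeo$ at distance $r$ from $\sigma$ is denoted by $\sigma(r)$. The
\emph{subtree above} $\sigma$ is $\cT_\sigma=\{\tau\in\cT:\sigma\in\lgeo\rho,\tau\rgeo\}$.

Set $\varphi=\psi'\circ\psi^{-1}$. The gauge function of \cite{Du} is
\begin{equation}\label{gauge}
g(r)=\frac{\log\log\frac1r}{\varphi^{-1}\big(\frac1r\log\log\frac1r\big)},
\qquad 0<r<r_0:=\min(\alpha^{-1},e^{-e}).
\end{equation}
This definition presupposes that $\psi'$ is unbounded. Our only hypothesis, as in \cite{Du}, is
the \emph{doubling condition}
\begin{equation}\label{doubling}
\exists\, C>1:\qquad g(2r)\le C g(r),\quad 0<r<r_0/2 .
\end{equation}
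It implies \eqref{Grey}: see Lemma \ref{gaugelem}.

An \emph{$\varepsilon$-packing} of $A\subset\cT$ is a finite or countable family of disjoint closed
balls with centers in $A$ and radii in $(0,\varepsilon]$. Let $\cP_g^{(\varepsilon)}(A)$ be the
supremum, over these families, of the sum of the values of $g$ at the radii. The packing
pre-measure and the packing measure of Taylor and Tricot \cite{TT}, in the radius-based form used
in \cite{Du}, are
\[
\cP^*_g(A)=\lim_{\varepsilon\downarrow0}\cP_g^{(\varepsilon)}(A),\qquad
\cP_g(A)=\inf\Big\{\sum_{n}\cP_g^*(A_n)\,;\ A\subset\bigcup_n A_n\Big\}.
\]

Finally, let $(S_r)_{r\ge0}$ be a subordinator with Laplace exponent $\varphi-\alpha$. By
Blumenthal's zero-one law, there is a constant $K_\psi\in[0,\infty]$ such that
\begin{equation}\label{Kdef}
\liminf_{r\to0}\frac{S_r}{g(r)}=K_\psi\qquad\text{almost surely.}
\end{equation}
The following statement is Theorem 1.1 of \cite{Du}, together with the value of the constant.

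\begin{theorem}\label{main}
Suppose that $\psi$ has the form \eqref{LK} and that the gauge \eqref{gauge} satisfies
\eqref{doubling}. Then $0<K_\psi<\infty$ and
\[
\Theta_\psi\text{-a.e.}\qquad K_\psi\,\cP_g=\bm .
\]
\end{theorem}

The same estimates give the density theorem of \cite[Theorem 1.2]{Du}, again with its constant.

\begin{theorem}\label{density}
Under the same hypotheses, $\Theta_\psi$-a.e., for $\bm$-almost every $\sigma$,
\[
\liminf_{r\to0}\frac{\bm(B(\sigma,r))}{g(r)}
=\liminf_{r\to0}\frac{\bm(\cT_{\sigma(r)})}{g(r)}=K_\psi .
\]
\end{theorem}

\begin{comm}
{\bf (a)} The proof in \cite{Du} estimates the Laplace transform of the mass of a ball through a
nonlinear differential equation, and deduces that $\cP_g$ and $\bm$ are comparable up to constant
factors. Proportionality then comes from a zero-one law for $\cP_g$, which requires an appendix on
analytic sets. Here no constant factor is lost, so that last step disappears, and the differential
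equation is not needed either. This rests on two observations.
\begin{itemize}
\item The ball $\bar B(\sigma,r)$ lies in $\cT_{\sigma(r)}$, and subtrees are nested or disjoint.
A cover by subtrees therefore yields a packing with the \emph{same} radii. Since
$\bm(\cT_{\sigma(r)})$ behaves as $S_r$, this gives $\bm\le K_\psi\cP_g$.
\item A slightly larger ball contains $\cT_{\sigma(r)}$, except for the few tall bushes grafted on
the ancestral line of $\sigma$. With probability bounded below, there is no such bush. The lower
tail of the mass of a ball is thus controlled by that of $S$, and a first moment bound gives
$K_\psi\cP_g(\cT)\le\bm(\cT)$.
\end{itemize}
The only facts on L\'evy trees that we use are the standard ones listed as (L1)--(L3) in Section
\ref{treesec}. No lemma of \cite{Du} is used.

\smallskip\noindent
{\bf (b)} Several ideas are borrowed. The subordinator $S$ appears in \cite[Section 3]{Du} as an
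upper bound for the mass of a ball. Splitting a packing into heavy and light balls, and bounding the
light ones in expectation, is the method of \cite[Lemmas 4.1 and 4.2]{Du}. Lemma \ref{gaugelem} is
a variant of estimates in \cite[Lemmas 2.3 and 2.5]{Du} and \cite[Section 2.2]{DD}. The passage
from mass to length in Lemma \ref{lengthlem} is of a known type: see Abraham, Delmas and Nassif
\cite{ADN}. The fact that $0<K_\psi<\infty$ goes back to Fristedt and Pruitt \cite{FP}. We reprove
it in Lemma \ref{sublem} from the usual Laplace transform bounds and a last passage argument, a
classical device in the study of rates of escape (compare \cite{Kh}).

\smallskip\noindent
{\bf (c)} Comment 1.1 (c) of \cite{Du} leaves open the possibility that the constants in the two
theorems differ. We see that they are equal. If $\psi$ is regularly varying at infinity with index
$\gamma\in(1,2]$, then $\varphi$ has index $a=1-1/\gamma$, and the constant in \eqref{Kdef} is known
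to be $a(1-a)^{(1-a)/a}$: see \cite[Section III.4]{Be}. Thus
$K_\psi=(\gamma-1)\gamma^{-\gamma/(\gamma-1)}$. For $\psi(\lambda)=\lambda^\gamma$, this agrees with
the lower density $\gamma-1$ relative to $r^{\gamma/(\gamma-1)}(\log\log1/r)^{-1/(\gamma-1)}$ (see
\cite{Du,DW}). This comment is not used below. \hfill$\square$
\end{comm}

Section \ref{prelim} contains the covering lemma, the facts on L\'evy trees, and the estimates on
$g$ and $S$. Theorem \ref{density} is proved in Section \ref{densitysec} and Theorem \ref{main} in
Section \ref{mainsec}.

\section{Notation, definitions and preliminary results.}\label{prelim}

From now on \eqref{doubling} is in force, and we write $\Theta=\Theta_\psi$ and $K=K_\psi$. Series
whose terms are only defined for large indices are summed over those indices.

\subsection{Packing measures on real trees.}

We need one general property of $\cP_g$: it is a metric outer measure, and hence a measure on the
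Borel sets (see \cite[Section 5]{Ed}). In a rooted real tree, any two subtrees $\cT_\sigma$ and
$\cT_\tau$ are nested or disjoint. Moreover,
\begin{equation}\label{inclusion}
\bar B(\sigma,r)\subset\cT_{\sigma(r)},\qquad 0<r\le|\sigma|,
\end{equation}
because the geodesic from $\sigma$ to a point outside $\cT_{\sigma(r)}$ continues beyond $\sigma(r)$.

\begin{lemma}\label{coverlem}
Let $\mu$ be a finite Borel measure on a compact rooted real tree $\cT$, and let $c\in(0,\infty)$.
Suppose that $\mu(\{\rho\})=0$ and that $\liminf_{r\to0}\mu(\cT_{\sigma(r)})/g(r)\le c$ for
$\mu$-almost every $\sigma$. Then $\mu(A)\le c\,\cP_g(A)$ for every Borel set $A$.
\end{lemma}

\begin{proof}
Let $G\subset\cT\setminus\{\rho\}$ be a set of full measure on which the bound on the lower limit
holds. Fix an arbitrary set $E\subset\cT$, and numbers $c'>c$ and $\varepsilon\in(0,r_0)$. For
$\sigma\in E\cap G$, choose $0<r_\sigma\le\varepsilon\wedge|\sigma|$ such that
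$V_\sigma:=\cT_{\sigma(r_\sigma)}$ satisfies $\mu(V_\sigma)\le c'g(r_\sigma)$. By
\eqref{inclusion}, $V_\sigma$ is a neighbourhood of $\sigma$. By separability, countably many of
these sets, say $V_{\sigma_1},V_{\sigma_2},\dots$, cover $E\cap G$.

Among the first $k$ of them, keep one copy of each set that is maximal for inclusion. The sets that
we keep are disjoint and have the same union. By \eqref{inclusion}, the corresponding balls
$\bar B(\sigma_i,r_{\sigma_i})$ form an $\varepsilon$-packing of $E$. Hence
\[
\mu(V_{\sigma_1}\cup\dots\cup V_{\sigma_k})\le c'\,\cP_g^{(\varepsilon)}(E).
\]
Let $k\to\infty$, $\varepsilon\to0$ and $c'\to c$. We find that the outer $\mu$-measure of $E$ is at
most $c\,\cP^*_g(E)$. It remains to sum this bound over a countable cover of $A$.
\end{proof}

\subsection{L\'evy trees.}\label{treesec}

As in \cite{Du}, we work with the version of $(\cT,d,\rho,\bm)$ coded by the height process. Let
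$\Gamma_\sigma=\max_{\tau\in\cT_\sigma}d(\sigma,\tau)$, so that $\Gamma_\rho$ is the height of
$\cT$. A point $\sigma$ is a \emph{leaf} if $\Gamma_\sigma=0$. The following basic facts come from
\cite{DuLG,DuLG2}.

\begin{itemize}
\item[(L1)] $\Theta$-a.e., the measure $\bm$ is finite, has no atoms, is carried by the leaves, and
has topological support $\cT$.
\item[(L2)] For $\lambda,h>0$, we have $\Theta(1-e^{-\lambda\bm(\cT)})=\psi^{-1}(\lambda)$ and
$\Theta(\Gamma_\rho>h)=v(h)$, where $v$ is defined by $\int_{v(h)}^\infty du/\psi(u)=h$.
\end{itemize}

\noindent{\bf Spinal decomposition.}
Let $\sigma\in\cT$ and $0<t\le|\sigma|$. The \emph{bush} at distance $t$ from $\sigma$ is the set of
points $\tau$ such that $\lgeo\rho,\tau\rgeo\cap\lgeo\rho,\sigma\rgeo=\lgeo\rho,\sigma(t)\rgeo$. Its
\emph{mass} $x$ is its $\bm$-measure, and its \emph{height} $y$ is the largest distance from
$\sigma(t)$ to one of its points. Let $\cN_\sigma$ be the point measure with one atom $(t,x,y)$ for
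each of the countably many bushes that are not reduced to a point.

For $z>0$, let $P_z$ be the law of the tree obtained by gluing at their roots the atoms of a Poisson
measure with intensity $z\Theta$. Let $\Pi(dx\,dy)$ be the image of the measure
$2\beta\Theta+\int z\,\pi(dz)P_z$ under the map that gives the mass and the height of a tree. Under
a probability $\bP$, let $\cN$ be a Poisson measure on $(0,\infty)^3$ with intensity
$dt\,\Pi(dx\,dy)$, and let $\cN^a$ be its restriction to $\{t\le a\}$.

\begin{itemize}
\item[(L3)] For every nonnegative measurable function $F$,
\[
\Theta\Big(\int_\cT F(|\sigma|,\cN_\sigma)\,\bm(d\sigma)\Big)
=\int_0^\infty e^{-\alpha a}\,\bE\big[F(a,\cN^a)\big]\,da .
\]
\end{itemize}
This is the decomposition of \cite[Theorem 4.5]{DuLG2}, in the form given by Abraham and Delmas
\cite[Theorem 2.1]{AD}. They locate the bushes from the root, which makes no difference since
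$t\mapsto a-t$ preserves the law of $\cN^a$.

Since $\psi'(u)-\alpha=2\beta u+\int(1-e^{-zu})z\,\pi(dz)$, (L2) gives
\begin{equation}\label{Pi}
\int(1-e^{-\lambda x})\,\Pi(dx\,dy)=\varphi(\lambda)-\alpha,\qquad
\Pi(y>h)=\psi'(v(h))-\alpha .
\end{equation}
For a point measure $\nu$ with atoms $(t,x,y)$, put
\[
S_r(\nu)=\sum_{t\le r}x\qquad\text{and}\qquad S^h_r(\nu)=\sum_{t\le r,\ y\le h}x .
\]
We abbreviate $S_r=S_r(\cN)$ and $S_r^h=S^h_r(\cN)$. By \eqref{Pi}, $S$ is a subordinator with
Laplace exponent $\varphi-\alpha$, in agreement with \eqref{Kdef}.

Geodesics have no mass, by (L1). So, if $\sigma$ is a leaf and $0<r\le|\sigma|$, then
\begin{equation}\label{subtree}
\bm(\cT_{\sigma(r)})=S_r(\cN_\sigma),\qquad
\Gamma_{\sigma(r)}=r\vee\sup_{t\le r}\,(r-t+y),
\end{equation}
where the supremum is over atoms of $\cN_\sigma$. Also, for any $\tau\in\cT$, the bushes counted in
$S^h_r(\cN_\tau)$ are disjoint and lie within distance $r+h$ of $\tau$. Thus
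\begin{equation}\label{lowbush}
S^h_r(\cN_\tau)\le\bm\big(\bar B(\tau,r+h)\big).
\end{equation}

\noindent{\bf The length measure.}
The set $\{\tau:\Gamma_\tau>0\}$ is a countable union of geodesics. It carries the \emph{length
measure} $\Lambda$, the sigma-finite measure whose restriction to each geodesic is Lebesgue measure.

\begin{lemma}\label{lengthlem}
For every $h>0$ and every nonnegative measurable function $F$,
\[
\Theta\Big(\int_\cT\un_{\{\Gamma_\tau>h\}}F(|\tau|,\cN_\tau)\,\Lambda(d\tau)\Big)
=v(h)\int_0^\infty e^{-\alpha a}\,\bE\big[F(a,\cN^a)\big]\,da .
\]
\end{lemma}

\begin{proof}
If $\Gamma_\tau>0$, then $\cT_\tau$ contains a ball, so $\bm(\cT_\tau)>0$. By \eqref{subtree}, for
every leaf $\sigma$ and $0<s\le|\sigma|$ we can write
\[
\un_{\{\Gamma_{\sigma(s)}>h\}}\big/\bm(\cT_{\sigma(s)})=f(s,\cN_\sigma),
\]
where $f$ is measurable and $f(s,\nu)$ depends only on the atoms of $\nu$ with $t\le s$. Insert the
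factor $1=\int_{\cT_\tau}\bm(d\sigma)/\bm(\cT_\tau)$ and use Tonelli's theorem. This gives
\[
\int_\cT\un_{\{\Gamma_\tau>h\}}F(|\tau|,\cN_\tau)\,\Lambda(d\tau)
=\int_\cT\bm(d\sigma)\int_0^{|\sigma|}f(s,\cN_\sigma)\,F(|\sigma|-s,\cN_{\sigma(s)})\,ds .
\]
Now $\cN_{\sigma(s)}$ consists of the atoms of $\cN_\sigma$ with $t>s$, with $t$ replaced by $t-s$.
By (L3) and the independence and stationarity properties of $\cN$, the $\Theta$-integral of the
right side equals
\[
\int_0^\infty e^{-\alpha s}\,\bE\big[f(s,\cN^s)\big]\,ds\ \times\
\int_0^\infty e^{-\alpha a}\,\bE\big[F(a,\cN^a)\big]\,da .
\]
Since $f(|\sigma|,\cN_\sigma)=\un_{\{\Gamma_\rho>h\}}/\bm(\cT)$, a second use of (L3) shows that the
first factor is $\Theta(\Gamma_\rho>h)=v(h)$.
\end{proof}

\subsection{The gauge function.}

The functions $\psi'$ and $\psi^{-1}$ are nonnegative, increasing, concave, unbounded, and smooth on
$(0,\infty)$. The same is then true of $\varphi$. In particular $\varphi(\lambda)/\lambda$ is
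non-increasing. Put $L(r)=\log\log\frac1r$ and $\lambda_r=\varphi^{-1}(L(r)/r)$, so that
\begin{equation}\label{gform}
g(r)=\frac{L(r)}{\lambda_r}=r\,\frac{\varphi(\lambda_r)}{\lambda_r}.
\end{equation}
As $r$ decreases to $0$, $\lambda_r$ increases continuously to $\infty$, and so $g(r)$ decreases to
$0$.

\begin{lemma}\label{gaugelem}
Condition \eqref{Grey} holds. Moreover, with $D=2C$:
\begin{itemize}
\item[(i)] for every $\theta\ge1$, $\ \limsup_{r\to0}g(\theta r)/g(r)\le\theta^D$;
\item[(ii)] for all small $h>0$, $\ h\,\psi'(v(h))\le D$ and $g(h)\,v(h)\le2h$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $r$ we have $L(r)\le L(r/2)\le2L(r)$. The first inequality gives
$\varphi(\lambda_{r/2})\ge2\varphi(\lambda_r)$. The second one, with \eqref{doubling} and
\eqref{gform}, gives $\lambda_{r/2}\le D\lambda_r$. Hence, by concavity, for all large $\lambda$,
\begin{equation}\label{elastic}
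\varphi(\lambda)\le\varphi(D\lambda)-\varphi(\lambda)\le D\lambda\,\varphi'(\lambda).
\end{equation}
So $\varphi(\lambda)^D/\lambda$ is eventually non-decreasing, and (i) follows from
\[
\frac{g(\theta r)}{g(r)}\le\frac{\lambda_r}{\lambda_{\theta r}}
\le\Big(\frac{\varphi(\lambda_r)}{\varphi(\lambda_{\theta r})}\Big)^D
=\Big(\frac{\theta L(r)}{L(\theta r)}\Big)^D\underset{r\to0}{\longrightarrow}\theta^D .
\]
Next, the substitution $\lambda=\psi(u)$ and \eqref{elastic} give, for large $w$,
\[
\int_w^\infty\frac{du}{\psi(u)}=\int_{\psi(w)}^\infty\frac{d\lambda}{\lambda\varphi(\lambda)}
\le D\int_{\psi(w)}^\infty\frac{\varphi'(\lambda)}{\varphi(\lambda)^2}\,d\lambda=\frac D{\psi'(w)} .
\]
This proves \eqref{Grey} and, with $w=v(h)$, the first bound in (ii). If also $L(h)\ge D$, that
bound gives $\varphi(\psi(w))\le\varphi(\lambda_h)$, that is, $\psi(w)\le\lambda_h$. Therefore
\[
\frac{g(h)}h=\frac{\varphi(\lambda_h)}{\lambda_h}\le\frac{\psi'(w)}{\psi(w)}\le\frac2w .
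\]
In the last step we used $\psi(w)=\int_0^w\psi'\ge w\psi'(w)/2$, which holds by concavity of $\psi'$.
\end{proof}

\subsection{Estimates.}

Given $\theta>1$, we use the scales
\begin{equation}\label{scales}
r_n=\theta^{-n}\quad\text{and}\quad h_n=\tfrac13(\theta-1)r_n,\qquad\text{so that}\quad
r_n+3h_n=r_{n-1}.
\end{equation}

\begin{lemma}\label{sublem}
(i) If $0<c<K$ and $\theta>1$, then $\sum_n\bP(S_{r_n}\le c\,g(r_n))<\infty$.

\noindent(ii) We have $0<K<\infty$.
\end{lemma}

\begin{proof}
(i) Choose an integer $p$ so large that $q=\theta^{-p}$ satisfies $(1-q)^DK>c$. It is enough to
prove convergence along each of the $p$ subsequences $s_k=r_{j+pk}$, $0\le j<p$. By \eqref{Kdef} and
Lemma \ref{gaugelem} (i), $\liminf_{r\to0}S_{(1-q)r}/g(r)>c$ almost surely. So there is $k_0$ such that
\[
\bP\big(S_{(1-q)s_i}>c\,g(s_i)\text{ for all }i\ge k_0\big)\ge\tfrac12 .
\]
For $k\ge k_0$, consider the events
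\[
A_k=\{S_{s_k}\le c\,g(s_k)\},\qquad
A'_k=\{S_{s_i}-S_{s_k}>c\,g(s_i)\text{ for all }k_0\le i<k\}.
\]
They are independent of each other, and $\bP(A_k')\ge1/2$ because $s_i-s_k\ge(1-q)s_i$ for $i<k$.
Since $A'_k$ excludes $A_i$ for $k_0\le i<k$, the events $A_k\cap A_k'$ are pairwise disjoint. Hence
$\sum_{k\ge k_0}\bP(A_k)\le2$.

(ii) For $b>0$ we have $\bE[e^{-\lambda_rS_{br}}]=e^{\alpha br-bL(r)}$, and $\lambda_rg(r)=L(r)$.
Therefore
\begin{align*}
\bP\big(S_{4r}\le g(r)\big)&\le e^{L(r)}\,\bE\big[e^{-\lambda_rS_{4r}}\big]
=e^{4\alpha r}\big(\log\tfrac1r\big)^{-3},\\
\bP\big(S_{r/2}\le g(r)\big)&\ge\bE\big[e^{-\lambda_rS_{r/2}}\big]-e^{-L(r)}
\ge\big(\log\tfrac1r\big)^{-1/2}-\big(\log\tfrac1r\big)^{-1}.
\end{align*}
Along $r=2^{-n}$, the first bound is summable. So, almost surely, for all large $n$ and all
$s\in[2^{2-n},2^{3-n}]$, we have $S_s>g(2^{-n})\ge C^{-3}g(s)$. Thus $K\ge C^{-3}$. The second bound
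is not summable, and $g(r)\le Cg(r/2)$. So (i), with $\theta=2$, forces $K\le C$.
\end{proof}

The next lemma says that the series still converges when the tall bushes are removed.

\begin{lemma}\label{trunclem}
If $0<c<K$ and $\theta>1$, then $\sum_n\bP(S^{h_n}_{r_n}\le c\,g(r_n))<\infty$.
\end{lemma}

\begin{proof}
Consider the event that $\cN$ has no atom with $t\le r_n$ and $y>h_n$. It is independent of
$S^{h_n}_{r_n}$, and it implies that $S_{r_n}=S^{h_n}_{r_n}$. By \eqref{Pi} and Lemma
\ref{gaugelem} (ii), for large $n$ its probability is at least $e^{-Dr_n/h_n}=e^{-3D/(\theta-1)}$.
Hence
\[
\bP\big(S^{h_n}_{r_n}\le c\,g(r_n)\big)\le e^{3D/(\theta-1)}\,\bP\big(S_{r_n}\le c\,g(r_n)\big),
\]
and Lemma \ref{sublem} (i) applies.
\end{proof}

\section{Proof of Theorem \ref{density}.}\label{densitysec}

For $r\le a$, the variables $S_r$ and $S_r^h$ do not change when $\cN$ is replaced by $\cN^a$. So
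(L3) transfers their almost sure behaviour as $r\to0$ to $\cN_\sigma$, for $\Theta$-almost every
tree and $\bm$-almost every $\sigma$. The assertions of this section hold in that sense. First,
\eqref{Kdef} and \eqref{subtree} give
\begin{equation}\label{subdensity}
\liminf_{r\to0}\frac{\bm(\cT_{\sigma(r)})}{g(r)}=K .
\end{equation}
(This is the only part of the theorem that is needed in Section \ref{mainsec}.) By
\eqref{inclusion}, the lower limit for balls is at most $K$.

Conversely, fix $0<c<K$ and $\theta>1$. By Lemma \ref{trunclem} and the Borel--Cantelli lemma,
$S^{h_n}_{r_n}(\cN_\sigma)>c\,g(r_n)$ for all large $n$. For such $n$ and $r_{n-1}\le r<r_{n-2}$,
\eqref{lowbush} and \eqref{scales} give $\bm(B(\sigma,r))>c\,g(r_n)\ge c\,g(r/\theta^2)$. By Lemma
\ref{gaugelem} (i), the lower limit for balls is at least $c\,\theta^{-2D}$. We conclude by letting
$c\uparrow K$ and $\theta\downarrow1$ along sequences. \qed

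\section{Proof of Theorem \ref{main}.}\label{mainsec}

We know from Lemma \ref{sublem} that $0<K<\infty$. By \eqref{subdensity} and Lemma \ref{coverlem},
$\Theta$-a.e.,
\begin{equation}\label{lower}
\bm(A)\le K\cP_g(A)\qquad\text{for all Borel sets }A\subset\cT .
\end{equation}
It remains to compare the total masses.

\begin{lemma}\label{upperlem}
$\Theta$-a.e., $\ K\cP^*_g(\cT)\le\bm(\cT)$.
\end{lemma}

\begin{proof}
Fix $0<c<c'<K$, choose $\theta>1$ with $c\,\theta^{2D}<c'$, and recall \eqref{scales}. By Lemma
\ref{gaugelem} (i), $c\,g(r_{n-2})\le c'g(r_n)$ for all large $n$. Set
\[
E_n=\big\{\tau\in\cT:\ \Gamma_\tau>h_n,\ \ |\tau|\ge r_n,\ \
S^{h_n}_{r_n}(\cN_\tau)\le c'g(r_n)\big\},\qquad
U_n=\frac{g(r_{n-2})}{h_n}\,\Lambda(E_n),
\]
and $p_n=\bP(S^{h_n}_{r_n}\le c'g(r_n))$. Let $Q>0$. We apply Lemma \ref{lengthlem} with $F(a,\nu)$
equal to the indicator of $\{r_n\le a\le Q,\ S^{h_n}_{r_n}(\nu)\le c'g(r_n)\}$, and then Lemma
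\ref{gaugelem} (ii). For large $n$ this gives
\[
\Theta\big(U_n\un_{\{\Gamma_\rho\le Q\}}\big)\le\frac{g(r_{n-2})}{h_n}\,v(h_n)\,Q\,p_n
\le2Q\,\frac{g(r_{n-2})}{g(h_n)}\,p_n .
\]
The last ratio is bounded by \eqref{doubling}, since $r_{n-2}/h_n$ does not depend on $n$. Also
$\sum p_n<\infty$ by Lemma \ref{trunclem}. As $Q$ is arbitrary,
\begin{equation}\label{Usum}
\sum_nU_n<\infty\qquad\Theta\text{-a.e.}
\end{equation}

Now let $k$ be large and take any $r_k$-packing of $\cT$. Call a ball $\bar B(\sigma,r)$ of the
packing \emph{heavy} if its mass exceeds $c\,g(r)$. The heavy balls contribute at most $\bm(\cT)/c$
to the sum of the values $g(r)$. At most one ball contains $\rho$, and it contributes at most
$g(r_k)$. Call the remaining balls \emph{light}.

A light ball $\bar B(\sigma,r)$ satisfies $r_{n-1}\le r<r_{n-2}$ for a unique $n>k$, which we call
its rank. We then have $|\sigma|>r\ge r_n+3h_n$. Let $\tau=\sigma(t)$ with $h_n<t\le2h_n$. Then
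$\Gamma_\tau\ge t>h_n$ and $|\tau|\ge r_n$. Moreover $\bar B(\tau,r_n+h_n)\subset\bar B(\sigma,r)$,
so \eqref{lowbush} gives
\[
S^{h_n}_{r_n}(\cN_\tau)\le\bm\big(\bar B(\sigma,r)\big)\le c\,g(r_{n-2})\le c'g(r_n).
\]
Thus every light ball of rank $n$ contains a segment of length $h_n$ included in $E_n$. Since the
balls are disjoint, there are at most $\Lambda(E_n)/h_n$ light balls of rank $n$, and together they
contribute at most $U_n$. We have shown that
\[
\cP_g^{(r_k)}(\cT)\le\frac{\bm(\cT)}c+g(r_k)+\sum_{n>k}U_n .
\]
Let $k\to\infty$ and use \eqref{Usum}. Then let $c\uparrow K$ along a sequence.
\end{proof}

Lemma \ref{upperlem} shows that, $\Theta$-a.e., $\cP_g$ is a finite Borel measure with
$K\cP_g(\cT)\le\bm(\cT)$. For any Borel set $A$, apply \eqref{lower} to $\cT\setminus A$ to get
\[
K\cP_g(A)=K\cP_g(\cT)-K\cP_g(\cT\setminus A)\le\bm(\cT)-\bm(\cT\setminus A)=\bm(A).
\]
Together with \eqref{lower}, this proves Theorem \ref{main}. \qed

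\end{document}
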